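# Sharp Dimension Conditions for Surrogate Assisted Semi-supervised Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** In risk modeling with electronic health records (EHR), the outcome is known for $n$ patients, while predictors and surrogates of the outcome are known for $N\gg n$. Hou, Guo and Cai showed that a sparse imputation model permits $\sqrt n$-inference for a predicted risk, even if the $p$-dimensional risk model is dense and mis-specified. For a fully dense model they need $N\gg n^{1/2}p\log p$. We show that $N\gg n^{1/3}p+p\log p$ suffices under the same assumptions and with the same asymptotic variance, and that the exponent $1/3$ cannot be lowered. More generally, we treat links of any Hölder smoothness $\alpha\ge2$, drop the sparsity assumption on the inverse Hessian when $p\log p\ll N$, and prove minimax lower bounds. These match up to constants when the sparser of the two models has at most $p^{1/2-\epsilon}$ coefficients and the risk model has at most $p^{1-\epsilon}$. For denser risk models they match up to a power of $\log p$.

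## 1 Introduction

Disease status in an EHR cohort usually has to be established by chart review, so only a small number $n$ of the $N$ patients are labeled. The predictors $X\in\mathbb R^p$ and surrogates $S\in\mathbb R^q$, such as diagnostic codes, are recorded for everyone. A model for the outcome $Y$ given $X$ may need many coefficients, whereas a model for $Y$ given $(X,S)$ may need few. The question is how many labeled and unlabeled records a confidence interval for a predicted risk then requires.

Hou, Guo and Cai (2021) introduced surrogate assisted semi-supervised (SAS) inference for this problem. Let $s_\gamma$ and $s_\beta$ be the sparsities of the imputation and risk models, and $s_u$ that of the debiasing direction. When $n/N\to0$, their main result (Theorem 2) gives asymptotic normality under
$$
s_\gamma\log(p+q)=o(\sqrt n),\qquad \sqrt{s_\beta(s_\beta+s_u)}\,\log p=o(N/\sqrt n),\qquad s_\gamma s_u\log(p+q)\log p=o(N).\tag{1}
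$$
They assume sub-Gaussian data and a link with two bounded derivatives, and their main interest is in $N\gg p$.

In supervised regression, one-step debiasing (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014) leaves a bias of the order of the squared initial error. This is unavoidable in very high dimension (Cai and Guo, 2017). Higher-order corrections (Robins et al., 2008) can do better if there is more smoothness. For functionals of smoothness $\alpha$ of a $p$-dimensional parameter, the general minimax remainder is $(p/N)^{\alpha/2}$ (Koltchinskii and Li, 2023; Chang and Kuchibhotla, 2026), which is no gain at $\alpha=2$. The jackknife of Lin et al. (2024) handles $Z$-estimators with $p^{3/2}\ll N$, but assumes three derivatives of the estimating function.

Later semi-supervised work has gone in other directions. Chen and Zhang (2023) allow a dense coefficient in linear regression when a row of the precision matrix is sparse. Ying et al. (2026) obtain guaranteed variance reduction for a sparse coefficient. Chen, Yan and Zhang (2026) study the efficient use of surrogates in fixed dimension. We know of no result that weakens (1) in the model of Hou et al. or determines whether it is necessary.

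We show that, when $p\log p=o(N)$, condition (1) can be replaced by
$$
d_\gamma\wedge d_\beta=o(\sqrt n),\qquad d_\beta=o\big(N/n^{1/(\alpha+1)}\big),\qquad d_\gamma=o(n),\tag{2}
$$
where $d_\gamma=s_\gamma\log\{e(p+q)/s_\gamma\}$ and $d_\beta=s_\beta\log(ep/s_\beta)\le p$. The assumptions of Hou et al. are the case $\alpha=2$. The remainder behind the second condition is $(d_\beta/N)^{(\alpha+1)/2}$, one order smaller than the general theory suggests, and a lower bound shows that this exponent is exact. A simpler estimator weakens (1) for arbitrary $p$.

The extra order comes from the design. The Taylor remainder of the link is rough, but its average over a sub-Gaussian design is close to a polynomial whose derivatives have small Frobenius norms. We fit such a polynomial on the unlabeled data and evaluate it at the unknown error of the initial estimator.

Several ingredients are borrowed. Polynomial approximation of rough functionals goes back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). We estimate multilinear terms on independent folds as in Koltchinskii and Li (2023), and chain median-of-means estimators as in Bartl and Mendelson (2025). The variance calculation uses the inner product of Bargmann (1961). The lower bounds use the sparse priors of Cai and Guo (2017) and Collier, Comminges and Tsybakov (2017), and the hidden-direction construction of Diakonikolas, Kane and Stewart (2017).

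Section 2 gives the setting, Section 3 the estimators, and Section 4 the theorems and the cases they leave open. All proofs are in the Supplementary Material.

## 2 Settings and Notations

Let $(Y_i,X_i,S_i)$, $i\le N$, be i.i.d., with $Y_i$ observed only for $i\le n$. The first entry of $X\in\mathbb R^p$ is $1$, and $W=(X^\top,S^\top)^\top$ with $q\ge1$. For a known link $g$ with antiderivative $G$, the risk and imputation parameters solve
$$
E[X\{Y-g(\beta_0^\top X)\}]=0,\qquad E[W\{Y-g(\gamma_0^\top W)\}]=0 .\tag{3}
$$
Neither working model needs to be correct. For a new patient put $x=x_{\rm new}/\|x_{\rm new}\|$. The target is $\theta_0=x^\top\beta_0$, which determines the predicted risk $g(\|x_{\rm new}\|\theta_0)$. Define
$$
H_0=E\{g'(\beta_0^\top X)XX^\top\},\qquad u_0=H_0^{-1}x,\qquad \varphi=u_0^\top X\{Y-g(\gamma_0^\top W)\},\qquad V_0=E\varphi^2 .
$$
The asymptotic variance of Hou et al. is $V_{\rm SAS}=V_0+O(n/N)$. The numbers $s_\gamma\le p+q$, $s_\beta\le p$ and, where used, $s_u$ are known upper bounds for $\|\gamma_0\|_0$, $\|\beta_0\|_0$ and $\|u_0\|_0$. The choice $s_\beta=p$ is allowed. We write $d=d_\gamma\wedge d_\beta$.

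**Notations.** Limits are taken as $n,p\to\infty$ with $n/N\to0$, as in Hou et al. Stochastic orders are uniform over the model and over $x$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\psi_2}$ denote the Euclidean or operator norm, the Frobenius norm and the sub-Gaussian norm. In the upper bounds, $c$ and $C$ depend only on the constants $M$ and $\alpha\ge2$ of Section 4.1. We put $m=\lceil\alpha\rceil-1$ and $\kappa=1/(2M)$. Expectations hold previously fitted quantities fixed.

## 3 Methodology

Split the labeled data into halves $\mathcal I_1,\mathcal I_2$. Split the unlabeled data into a bounded number of folds of size $N'\asymp N$. We describe an estimator for one $k\in\{1,2\}$, in which a "new fold" is one not yet used for this $k$. The tuning constant $c_0$ is small and $A_0,\dots,A_4$ are large, chosen in this order depending only on $(M,\alpha)$.

### 3.1 Initial estimators and their bias

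By the $s$-sparse fit of $R$ on $Z$ we mean a minimizer of $\sum_i\{G(b^\top Z_i)-R_ib^\top Z_i\}$ over $\|b\|_0\le s$, or $0$ if there is none. Let $\hat\gamma$ be the $s_\gamma$-sparse fit of $Y$ on $W$ in $\mathcal I_{3-k}$.

- If $d_\gamma\le d_\beta$, put $Y^*=g(\hat\gamma^\top W)$ and let $\hat\beta$ be the $s_\beta$-sparse fit of $Y^*$ on $X$ in a new fold.
- Otherwise, let $\hat\beta$ be the $s_\beta$-sparse fit of $Y$ on $X$ in $\mathcal I_{3-k}$ and put $Y^*=g(\hat\beta^\top X)$.

Write $\Delta=\beta_0-\hat\beta$, $a=\hat\beta^\top X$ and $\delta^2=A_1(d/n+d_\beta/N+\sqrt p/N)$. Define
$$
H=E\{g'(a)XX^\top\},\qquad T_j[b_1,\dots,b_j]=\frac1{j!}E\Big\{g^{(j)}(a)X\prod_{l\le j}b_l^\top X\Big\},\qquad \Lambda(b)=H^{-1}\sum_{j=2}^mT_j[b,\dots,b],
$$
$$
r(a,t)=g(a+t)-\sum_{j=0}^m\frac{g^{(j)}(a)}{j!}t^j,\qquad Q(b)=E\{X\,r(a,b^\top X)\},
$$
$$
\mu^*=E[X\{Y^*-g(a)\}],\qquad \nu=E\{X(Y-Y^*)\},\qquad z^*=H^{-1}\mu^*,\qquad z=z^*+H^{-1}\nu .
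$$
The first equation in (3) becomes
$$
z=\Delta+\Lambda(\Delta)+H^{-1}Q(\Delta).\tag{4}
$$
To invert its polynomial part, put $B_1(b)=b$, $B_{l+1}(b)=b-\Lambda(B_l(b))$ and $\Phi(b)=x^\top B_{m+1}(b)$. When $\alpha=2$ we simply have $\Lambda=0$ and $\Phi(b)=x^\top b$.

### 3.2 Evaluating a polynomial at an unknown point

Let $K=\lceil N^{1/3}p^{-1/6}\log N\rceil$, $D=p+Kp^{3/4}$ and $\tau=A_0/N$. Define step sizes by
$$
t_0=\tau,\qquad \eta_i=c_0/(D+1/t_{i-1}),\qquad t_i=t_{i-1}e^{\kappa\eta_i}.
$$
Take a fold, a vector $\psi_i$ computed from its $i$-th observation, and a polynomial $f$ on $\mathbb R^p$ of degree at most $K$. Put $f_0=f$ and
$$
f_i(b)=f_{i-1}(b)+\eta_i\{\psi_i-g'(a_i)X_iX_i^\top b\}^\top\nabla f_{i-1}(b),\qquad \mathcal E_\psi f=f_{N'}(0).\tag{5}
$$
The statistic $\mathcal E_\psi f$ is linear in $f$. It estimates $f(\zeta)$ at $\zeta=H^{-1}E\psi$, with mean squared error controlled by
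$$
\mathcal V_\zeta(f)=\sum_{j\ge1}\frac{\tau^j}{j!}\|\nabla^jf(\zeta)\|_F^2 .
$$
For $\psi_i\equiv w$ and $f(b)=v^\top b$, the statistic is bilinear in $(v,w)$. We write it as $v^\top\hat\Omega w$, which defines an estimator $\hat\Omega$ of $H^{-1}$.

### 3.3 Fitting the remainder

Compute $\tilde u=\hat\Omega x$ on a new fold, and put $F(b)=\tilde u^\top Q(b)$. Let $\mathcal T=\{b:\|b\|_0\le2s_\beta,\ \|b\|\le\delta\}$ and $J=\lceil\log_2\sqrt{N/d_\beta}\rceil$. Let $\mathcal T_0=\{0\}$, and for $1\le j\le J$ let $\mathcal T_j\subset\mathcal T$ be a $2^{-j}\delta$-net with $\log|\mathcal T_j|\le Cjd_\beta$. Give each $b\in\mathcal T_j$ a nearest point $b^-\in\mathcal T_{j-1}$ as its parent.

On one new fold, estimate every increment $F(b)-F(b^-)$ by the median of $\lceil A_3jd_\beta\rceil$ block means of $\tilde u^\top X\{r(a,b^\top X)-r(a,b^{-\top}X)\}$. For $b\in\mathcal T_J$, let $\hat F(b)$ be the sum of the estimated increments along the path from $0$ to $b$.

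Let $\mathcal F$ be the compact set of polynomials of degree at most $K$ with $|f(0)|\le1$ such that, for all $\|b\|\le\delta$ and $\|v\|=1$,
$$
\begin{gathered}
\|\nabla f(b)\|\le A_2\delta^{\alpha-1},\qquad\|\nabla^2f(b)\|\le A_2,\\
\mathcal V_b(f)\le \frac{A_2}N,\qquad \mathcal V_b(v^\top\nabla f)\le \frac{A_2\sqrt p}N,\qquad \sum_{j\le p}\mathcal V_b(\partial_jf)\le \frac{A_2p}N .
\end{gathered}\tag{6}
$$
Choose $\hat f\in\mathcal F$ to minimize $\max_{b\in\mathcal T_J}|f(b)-\hat F(b)|$.

### 3.4 Inference for individual prediction

The vectors $B_{m+1}(z^*)$ and $\nabla\Phi(z^*)$ are obtained from $\mu^*$ and $x$ by a bounded number of linear combinations and applications of $H^{-1}$ and the $T_j$. For the gradient, this holds because the transposed Jacobian of $\Lambda$ at $b$ maps $w$ to $\sum_jjT_j[b,\dots,b,H^{-1}w]$.

Write both expressions out in full. Replace each occurrence of $\mu^*$ or $T_j$ by a sample mean and each occurrence of $H^{-1}$ by $\hat\Omega$, using a new fold every time. This gives estimators $\hat\Phi$ of $\Phi(z^*)$ and $\widehat{\nabla\Phi}$ of $\nabla\Phi(z^*)$.

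On a new fold, with $\psi=X\{Y^*-g(a)\}$, put
$$
\hat\Psi=\hat\Phi-\mathcal E_\psi\hat f,\qquad \hat w=\widehat{\nabla\Phi}-(\mathcal E_\psi\partial_j\hat f)_{j\le p}.
$$
Compute $\hat u=\hat\Omega\hat w$ on another new fold. With a last new fold $\mathcal J$, let
$$
\hat\nu=\frac1{|\mathcal I_k|}\sum_{i\in\mathcal I_k}X_i\{Y_i-g(\hat\gamma^\top W_i)\}+\frac1{|\mathcal J|}\sum_{i\in\mathcal J}X_i\{g(\hat\gamma^\top W_i)-Y^*_i\},\tag{7}
$$
$$
\hat\theta^{(k)}=x^\top\hat\beta+\hat\Psi+\hat u^\top\hat\nu,\qquad \hat V^{(k)}=\frac1{|\mathcal I_k|}\sum_{i\in\mathcal I_k}(\hat u^\top X_i)^2\{Y_i-g(\hat\gamma^\top W_i)\}^2 .
$$
The final $\hat\theta$ and $\hat V$ average these over $k$ with weights $|\mathcal I_k|/n$. The Wald interval centered at $\hat\theta$ with standard error $(\hat V/n)^{1/2}$ is mapped to an interval for the risk by $t\mapsto g(\|x_{\rm new}\|t)$.

### 3.5 A first-order estimator for arbitrary $p$

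Keep $\hat\gamma$ and $\hat\beta$. Let $u^{(0)}$ minimize $\frac12u^\top\hat Hu-x^\top u$ over $\|u\|_0\le s_u$, where $\hat H$ is the sample version of $H$ on a new fold. If no bound $s_u$ is available, take $u^{(0)}=0$.

Cut a new fold into parts of sizes $\asymp N/(t+1)^2$, for $0\le t\le T=\lceil A_4\log N\rceil$, with sample Hessians $\hat H_t$. Let $\lambda_t=A_4(t+1)^3\sqrt{\log p/N}$, and let $\eta\le1$ be a constant with $\eta\|H\|\le1$. Writing $\mathrm{soft}_\lambda$ for soft thresholding, put
$$
v_0=\mathrm{soft}_{\lambda_0\|u^{(0)}\|}(x-\hat H_0u^{(0)}),\qquad v_t=\mathrm{soft}_{\lambda_t\|v_{t-1}\|}(v_{t-1}-\eta\hat H_tv_{t-1}),\qquad \check u=u^{(0)}+\eta\sum_{t<T}v_t .
$$
This enforces the sup-norm constraint of Javanmard and Montanari (2014) for the population Hessian. Put $\check\theta^{(k)}=x^\top\hat\beta+\check u^\top\hat\mu$, where $\hat\mu$ is (7) with $g(a_i)$ in place of $Y_i^*$. Define $\check\theta$ and $\check V$ as before, with $\check u$ in place of $\hat u$.

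## 4 Theory

### 4.1 Assumptions

**Assumption 1.** The link satisfies $g'\ge0$, $|g^{(j)}|\le M$ for $1\le j\le m$, and $|g^{(m)}(s)-g^{(m)}(t)|\le M|s-t|^{\alpha-m}$.

**Assumption 2.**

a) $W$, $Y-g(\gamma_0^\top W)$ and $Y-g(\beta_0^\top X)$ have sub-Gaussian norms at most $M$.

b) $H_0$ and $E\{g'(\gamma_0^\top W)WW^\top\}$ have eigenvalues at least $1/M$.

c) $E[\{Y-g(\gamma_0^\top W)\}^2XX^\top]$ has eigenvalues at least $1/M$.

For $\alpha=2$ these follow from Assumptions 1 and 2 of Hou et al., reading their bound on $g''$ as a bound on $|g''|$, as their proofs do. The logistic and probit links satisfy Assumption 1 for every $\alpha$. Let $\mathcal P$ be the set of laws satisfying Assumption 2 with $\|\gamma_0\|_0\le s_\gamma$ and $\|\beta_0\|_0\le s_\beta$.

### 4.2 $\sqrt n$-inference

**Theorem 1.** *Suppose Assumption 1 holds, $p\log p=o(N)$ and $d_\gamma=o(n)$. Uniformly over $\mathcal P$, we have $\hat V=V_0+o_p(1)$ and*
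$$
\hat\theta-\theta_0=\frac1n\sum_{i\le n}\varphi_i+o_p(n^{-1/2})+O_p\Big\{\frac dn+\Big(\frac{d_\beta}N\Big)^{(\alpha+1)/2}\Big\}.\tag{8}
$$
*Under (2), therefore, $\sqrt n\,\hat V^{-1/2}(\hat\theta-\theta_0)\to N(0,1)$ in distribution.*

Compared with (1), the sparsity $s_u$ has disappeared, and the $\sqrt n$ restriction applies only to the sparser of the two models. At $\alpha=2$, the admissible size of the risk model grows by a factor of at least $n^{1/6}$. For the logistic link, $d_\beta\le N/n^\epsilon$ is enough for any fixed $\epsilon>0$.

**Theorem 2.** *Suppose Assumption 1 holds, $d_\gamma=o(n)$ and $s_\beta\log p=o(N)$, with $p$ arbitrary. With $u^{(0)}=0$, uniformly over $\mathcal P$,*
$$
\check\theta-\theta_0=O_p(n^{-1/2}+d/n+s_\beta\log p/N).
$$
*If $s_u\log p=o(N)$ and $u^{(0)}$ is the $s_u$-sparse minimizer, then $\check V=V_0+o_p(1)$, and $\check\theta$ satisfies (8) with last term $O_p(d/n+s_\beta\log p/N)$.*

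Condition (1) implies the hypotheses of Theorem 2 and makes this last term $o_p(n^{-1/2})$. Thus every case covered by Hou et al. remains covered.

### 4.3 Optimality

Call $r_n$ a *lower bound* if, for some $c>0$ and all large $n$, every estimator $\tilde\theta$ satisfies $\sup_{\mathcal P}\mathbb P(|\tilde\theta-\theta_0|\ge cr_n)\ge1/10$. Put
$$
\underline d(s)=\bar s\log(1+p/\bar s^2)\quad\text{with }\bar s=s\wedge\sqrt p,\qquad \ell=\frac{\log(ep)}{\log(ep/s_\beta)} .
$$
Let $g_\alpha$ be any fixed link with values in $(0,1)$ that satisfies Assumption 1 and equals $\frac12+\frac t4+\max(t,0)^\alpha$ near $t=0$.

**Theorem 3.** *Let $x=e_1$, $s_\gamma,s_\beta\ge2$, $d_\gamma=o(n)$ and $d_\beta=o(N)$. Let $g$ take values in $(0,1)$ and satisfy Assumption 1, and let $M$ be large enough depending on $g$.*

*a) If $g$ is $C^2$ near a point $t_*$ with $g'(t_*)>0$ and $g''(t_*)\ne0$, then*
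$$
n^{-1/2}+\underline d(s_\gamma\wedge s_\beta)/n+\underline d(s_\beta)/N
$$
*is a lower bound.*

*b) If $g=g_\alpha$, then $(d_\beta/N)^{(\alpha+1)/2}\,\ell^{-\alpha-3/2}$ is also a lower bound.*

*Both statements remain true if $Y$ is required to be binary and $\|u_0\|_0\le s_\beta$.*

Part a) applies to $g_\alpha$ and to the logistic link. In the construction for b), the imputation model is correct, known, and has a single nonzero coefficient.

**Corollary 1.** *In the setting of Theorem 3, let $g=g_\alpha$, $p\log p=o(N)$, $\log q=O(\log p)$ and $s_\beta\le p^{1-\epsilon}$ for a fixed $\epsilon>0$.*

*a) If $s_\gamma\wedge s_\beta\le p^{1/2-\epsilon}$, the minimax rate over $\mathcal P$ is*
$$
\frac1{\sqrt n}+\frac{(s_\gamma\wedge s_\beta)\log p}n+\Big(\frac{s_\beta\log p}N\Big)^{(\alpha+1)/2}.
$$

*b) If $p\ge n^{1+\epsilon}$, a uniformly $\sqrt n$-consistent estimator exists if and only if*
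$$
(s_\gamma\wedge s_\beta)\log p=O(\sqrt n)\quad\text{and}\quad s_\beta\log p=O\big(N/n^{1/(\alpha+1)}\big).
$$

*For $p^{1-\epsilon}<s_\beta\le p$, replace $s_\beta\log p$ by $d_\beta$ in the terms involving $N$. That term of a) is then sharp up to a factor $(\log p)^{\alpha+3/2}$, and that threshold of b) up to a factor $(\log p)^{7/3}$.*

Theorems 2 and 3a) also give the minimax rate when $p$ is unrestricted, $s_\beta\le p^{1/2-\epsilon}$ and $\log q=O(\log p)$. It is $n^{-1/2}+(s_\gamma\wedge s_\beta)\log p/n+s_\beta\log p/N$. So the threshold $N/\sqrt n$ in (1) is the right one in very high dimension, but not in the regime $N\gg p$ for which SAS inference was designed.

Some questions remain open. We do not determine the power of $\log p$ for nearly dense $\beta_0$. Our bounds need not match when $s_\gamma\wedge s_\beta>p^{1/2-\epsilon}$, or when $p\log p\gtrsim N$ and $s_\beta>p^{1/2-\epsilon}$. Finally, the estimators use exhaustive searches, and we do not claim that the rate in Theorem 1 is attainable in polynomial time.

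## References

- Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform. *Comm. Pure Appl. Math.* 14.
- Bartl, D. and Mendelson, S. (2025). Uniform mean estimation via generic chaining. arXiv:2502.15116.
- Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.
- Cai, T. T. and Low, M. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.
- Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
- Chen, K., Yan, Z. and Zhang, Y. (2026). The roles of pre- and post-outcome surrogates in semi-supervised linear regression. arXiv:2611.36317.
- Chen, K. and Zhang, Y. (2023). Semi-supervised linear regression: enhancing efficiency and robustness in high dimensions. arXiv:2311.17685.
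- Collier, O., Comminges, L. and Tsybakov, A. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45.
- Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*.
- Gradshteyn, I. S. and Ryzhik, I. M. (2007). *Table of Integrals, Series, and Products*, 7th ed.
- Hou, J., Guo, Z. and Cai, T. (2021). Surrogate assisted semi-supervised inference for high dimensional risk prediction. arXiv:2105.01264.
- Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15.
- Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
- Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.
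- Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for $Z$-estimators. arXiv:2411.02909.
- Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: a survey. arXiv:1906.04280.
- Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
- van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42.
- Ying, C., Deng, S., Ning, Y., Zhao, J. and Zhang, H. (2026). Dependable exploitation of high-dimensional unlabeled data in an assumption-lean framework. arXiv:2603.27869.
- Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76.

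# Supplementary Material

Appendix A proves the theorems, using four lemmas proved in Appendix B. Assumption 1 implies that $g'$ is $M$-Lipschitz, $|r(a,t)|\le C|t|^\alpha$ and $|\partial_tr(a,t)|\le C|t|^{\alpha-1}$. Products of boundedly many sub-Gaussian variables are bounded by Hölder's inequality without further comment.

## A Proofs of Main Results

### A.1 Proof of Theorem 1

Fix $k$.

**Part 1: Initial estimators.** Lemma B1 gives $\|\hat\gamma-\gamma_0\|\le C\sqrt{d_\gamma/n}$ with probability tending to one.

If $d_\gamma\le d_\beta$, then (3) gives $\nu=E[X\{g(\gamma_0^\top W)-g(\hat\gamma^\top W)\}]$. We then apply Lemma B1 to $\hat\beta$ with $\omega=\|\nu\|$. Otherwise Lemma B1 applies to $\hat\beta$ with $\omega=0$, and $\nu=E[X\{g(\beta_0^\top X)-g(a)\}]$. In both cases, with probability tending to one,
$$
\|\nu\|\le C\sqrt{d/n},\qquad\|\Delta\|\le C\sqrt{d/n+d_\beta/N}.\tag{9}
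$$
We condition on initial estimators satisfying these bounds. Then $\|H-H_0\|\le C\|\Delta\|$, so $H\succeq\kappa I$, and $\|Y^*-g(a)\|_{\psi_2}\le C$. For $A_1$ large, (4) and (9) show that $\Delta\in\mathcal T$ and $\|z\|,\|z^*\|\le\delta$. Also $\delta\to0$.

**Part 2: Expansion of the target.** We have $\|Q(\Delta)\|\le C\delta^\alpha$. On balls of radius $C\delta$, the map $\Lambda$ has size $O(\delta^2)$ and Lipschitz constant $O(\delta)$. Hence $\|z-\Delta\|\le C\delta^2$.

Put $\Delta'=\Delta+H^{-1}Q(\Delta)=z-\Lambda(\Delta)$ and $\varepsilon_l=\|B_l(z)-\Delta'\|$. Then $\varepsilon_1\le C\delta^2$ and
$$
\varepsilon_{l+1}=\|\Lambda(B_l(z))-\Lambda(\Delta)\|\le C\delta(\varepsilon_l+\delta^\alpha).
$$
Since $m+1\ge\alpha$, it follows that
$$
x^\top\Delta=\Phi(z)-x^\top H^{-1}Q(\Delta)+O(\delta^{\alpha+1}).
$$

Lemma B3, applied to linear $f$, gives
$$
E\{v^\top(\hat\Omega-H^{-1})w\}^2\le C\|v\|^2\|w\|^2/N\quad\text{for fixed }v,w.\tag{10}
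$$
Thus $\|\tilde u-H^{-1}x\|=O_p(\sqrt{p/N})=o_p(1)$. Because $Q(\Delta)$ is fixed, (10) also gives $x^\top H^{-1}Q(\Delta)=F(\Delta)+O_p(N^{-1/2})$.

Lemma B4 replaces $F(\Delta)$ by $\hat f(\Delta)$, and (6) gives $|\hat f(\Delta)-\hat f(z)|\le C\delta^{\alpha+1}$. The function $\Psi=\Phi-\hat f$ has bounded Hessian on the ball of radius $\delta$. With $w^*=\nabla\Psi(z^*)$, a Taylor expansion and (9) yield
$$
x^\top\Delta=\Psi(z^*)+w^{*\top}H^{-1}\nu+O_p(d/n+\delta^{\alpha+1}+N^{-1/2}).\tag{11}
$$
Moreover $\|w^*-x\|\le C\delta$.

**Part 3: Estimating the terms of (11).** Call a random vector $\hat v$ *accurate* for $v$ if $\|v\|\le C$ and $E\{w^\top(\hat v-v)\}^2\le C/N$ for all unit $w$. Then $E\|\hat v-v\|^2\le Cp/N$ and $E\|\hat v\|^2\le C$. The sample version of $\mu^*$ is accurate, and bounded linear combinations preserve accuracy.

Let $\mathsf T$ be $H^{-1}$ or some $T_j$, and let $\hat{\mathsf T}$ be its estimator. Suppose $\hat{\mathsf T},\hat v_1,\dots,\hat v_j$ are independent and each $\hat v_l$ is accurate for $v_l$. The error $w^\top(\hat{\mathsf T}[\hat v_1,\dots,\hat v_j]-\mathsf T[v_1,\dots,v_j])$ equals
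$$
w^\top(\hat{\mathsf T}-\mathsf T)[\hat v_1,\dots,\hat v_j]+\sum_{l\le j}w^\top\mathsf T[\hat v_1,\dots,\hat v_{l-1},\hat v_l-v_l,v_{l+1},\dots,v_j].
$$
The first term has second moment at most $CN^{-1}\prod_lE\|\hat v_l\|^2$, by (10) or the variance of a sample mean. The $l$-th summand has the form $\tilde w^\top(\hat v_l-v_l)$, where $\tilde w$ is independent of $\hat v_l$ and $E\|\tilde w\|^2\le C$. So accuracy is preserved. By induction, the estimators of $B_{m+1}(z^*)$ and $\nabla\Phi(z^*)$ are accurate.

Now apply Lemma B3 at $\zeta=z^*$ to $\hat f$, $v^\top\nabla\hat f$ and $\partial_j\hat f$, and use (6). For each fixed unit $v$,
$$
\hat\Psi-\Psi(z^*)=O_p(N^{-1/2}),\qquad v^\top(\hat w-w^*)=O_p(p^{1/4}N^{-1/2}),\qquad\|\hat w-w^*\|=O_p(\sqrt{p/N}).
$$
Together with (10), this gives $\|\hat u-u_0\|=o_p(1)$ and
$$
\hat u^\top\nu-w^{*\top}H^{-1}\nu=\nu^\top(\hat\Omega-H^{-1})\hat w+(H^{-1}\nu)^\top(\hat w-w^*)=O_p(\|\nu\|p^{1/4}N^{-1/2}).
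$$
The last bound is $O_p(d/n+\sqrt p/N)$, and $\sqrt p/N\le N^{-1/2}$. By (11),
$$
\hat\theta^{(k)}-\theta_0=\hat u^\top(\hat\nu-\nu)+O_p(d/n+\delta^{\alpha+1}+N^{-1/2}).
$$

**Part 4: Conclusion.** The statistic $\hat\nu$ is conditionally unbiased for $\nu$, and its centered unlabeled part contributes $O_p(N^{-1/2})$. The function $\hat u^\top X\{Y-g(\hat\gamma^\top W)\}$ is fitted without $\mathcal I_k$, and it differs from $\varphi$ by $o_p(1)$ in $L^2$. Since $E\varphi=0$, Chebyshev's inequality gives
$$
\hat u^\top(\hat\nu-\nu)=|\mathcal I_k|^{-1}\sum_{i\in\mathcal I_k}\varphi_i+o_p(n^{-1/2}).
$$
The same $L^2$ bound and $E\varphi^4\le C$ give $\hat V^{(k)}=V_0+o_p(1)$.

We have $\delta^{\alpha+1}\le C\{d/n+(d_\beta/N)^{(\alpha+1)/2}+N^{-1/2}\}$ and $N^{-1/2}=o(n^{-1/2})$, so averaging over $k$ proves (8). Assumption 2c gives $V_0\ge c$, and Lyapunov's theorem gives normality. ∎

### A.2 Proof of Theorem 2

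The bounds (9) still hold. If $s_u\log p=o(N)$, the chaining bound in Lemma B1 shows that $\sup|v^\top(\hat H-H_0)v'|=o_p(1)$ over $2s_u$-sparse unit vectors. For $v=u^{(0)}-u_0$, optimality gives $\frac12v^\top\hat Hv\le v^\top(H_0-\hat H)u_0$. Hence $\|u^{(0)}-u_0\|=o_p(1)$ and $\|x-Hu^{(0)}\|=o_p(1)$.

Each $\hat H_t$ is applied to one vector $v$ that is independent of it. By Bernstein's inequality, $\|(\hat H_t-H)v\|_\infty\le\lambda_t\|v\|$ except with probability $2e^{-t}/p$. Work on the event that this holds for every $t$.

Soft thresholding then returns coordinates no larger in absolute value than those of the population vector, and within twice the threshold of them. Therefore
$$
\|v_t\|\le(1-\eta\kappa)^t\|x-Hu^{(0)}\|,\qquad \|v_t-(I-\eta H)v_{t-1}\|_\infty\le2\lambda_t\|v_{t-1}\|,
$$
and $\|v_0-x+Hu^{(0)}\|_\infty\le2\lambda_0\|u^{(0)}\|$. Summing over $t$ and using $\|v_T\|\le N^{-1/2}$, we obtain for either choice of $u^{(0)}$
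$$
\|H\check u-x\|_\infty\le C\sqrt{\log p/N},\qquad\|\check u-u^{(0)}\|\le C\|x-Hu^{(0)}\| .
$$

The conditional mean of $\hat\mu$ is $Hz=H\Delta+O(\|\Delta\|^2)$, and $\|\Delta\|_1\le\sqrt{2s_\beta}\|\Delta\|$. So the conditional bias of $\check\theta^{(k)}$ is at most
$$
C\sqrt{s_\beta\log p/N}\,\|\Delta\|+C\|\Delta\|^2\le C(d/n+s_\beta\log p/N).
$$
The centered part is $O_p(n^{-1/2})$ because $\check u$ is bounded. When $\check u-u_0=o_p(1)$, Part 4 above applies to it unchanged. ∎

### A.3 Proof of Theorem 3

We construct two mixtures $\mathbb Q_0,\mathbb Q_1$ of data distributions from $\mathcal P$. On each, $\theta_0$ is constant, and the two values are $2r$ apart. It suffices to show $E_0(d\mathbb Q_1/d\mathbb Q_0)^2\le3$. Indeed, an event of $\mathbb Q_0$-probability below $1/10$ then has $\mathbb Q_1$-probability below $\sqrt{0.3}$, so $r$ is a lower bound. Revealing extra variables to the statistician only strengthens this conclusion.

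Throughout, $X=(1,Z^\top)^\top$, and surrogates not otherwise specified are independent standard normals. Given $k$, take $k$ disjoint blocks of $L=\lfloor(p-1)/k\rfloor$ coordinates of $Z$. Choose one coordinate uniformly from each block, and let the unit vector $v$ equal $k^{-1/2}$ on these and zero elsewhere. Put $U=v^\top Z$.

In every model below, the part of $Z$ orthogonal to $v$ is standard normal and independent of $U$ and the other variables. Thus $\beta_0=(b_0,b_1v^\top)^\top$, where
$$
E\{(1,U)^\top g(b_0+b_1U)\}=E\{(1,U)^\top Y\}.\tag{12}
$$
The solution does not depend on $v$. Both $\beta_0$ and $u_0$ have at most $k+1$ nonzero entries.

**Part 1: Proof of a).** For the term $n^{-1/2}$, take $Y$ Bernoulli and independent of $W$, with mean $g(t_*)$ or $g(t_*+cn^{-1/2})$.

For the other terms, let $Z\sim N(0,I)$. Let $y\in\{\pm1\}$ have $E(y\mid Z)=\omega\,\mathrm{sign}(U)$. Given $(Z,y)$, let $Y$ be Bernoulli with mean $g(t_*)+c_1y$, for a small constant $c_1$. The null hypothesis is $\omega=0$. We use two versions.

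- If $y$ is unobserved, then $\gamma_0=(\beta_0^\top,0)^\top$, and the unlabeled data have the same law under both hypotheses. Put $(s,n')=(s_\gamma\wedge s_\beta,n)$.
- If $S_1=g^{-1}\{g(t_*)+c_1y\}$, then $\gamma_0=e_{p+1}$. Put $(s,n')=(s_\beta,N)$.

In either version, the data can be generated from $n'$ copies of $(Z,y)$. Take $k=\lfloor s\wedge\sqrt p\rfloor-1$ and
$$
\omega^2=k\log(1+L/k)/n'\asymp\underline d(s)/n'\to0 .
$$
For independent draws $v,v'$, the overlap $kv^\top v'$ is $\mathrm{Bin}(k,1/L)$. The second moment of the likelihood ratio is therefore
$$
E\{1+\omega^2\tfrac2\pi\arcsin(v^\top v')\}^{n'}\le Ee^{n'\omega^2v^\top v'}=(1+1/k)^k\le3 .
$$

The right side of (12) is $(g(t_*),c_1\omega\sqrt{2/\pi})^\top$. The Jacobian of the left side at $(t_*,0)$ is $g'(t_*)I$. Hence $b_0-t_*=O(\omega)$ and $b_1\asymp\omega$. Expanding the first equation to second order gives
$$
g'(t_*)(b_0-t_*)+\tfrac12g''(t_*)\{(b_0-t_*)^2+b_1^2\}=o(\omega^2),
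$$
so $|b_0-t_*|\asymp\omega^2$, as required.

It remains to check Assumption 2. The vector $W$ is sub-Gaussian, $Y$ is bounded, and $\mathrm{var}(Y\mid W)\ge c$. As $\omega\to0$, the matrices in Assumption 2b converge in operator norm to their null values, whose eigenvalues are at least $c$.

**Part 2: Construction for b).** For a large constant $L_0$, let $k=(s_\beta-1)\wedge\lfloor p/L_0\rfloor$ and
$$
\omega^2=k\log L/(16N)\asymp d_\beta/N\to0 .
$$
Let $j$ be the smallest integer with $j\ge8\log p/\log L+\alpha+2$ and $|\sin\{\pi(j-\alpha)/2\}|\ge2^{-1/2}$. Then $j\asymp\ell$.

Let $\phi$ be the standard normal density and $P_j$ the Legendre polynomial. Put
$$
\chi(t)=\phi(1)P_j(t)\,1\{|t|\le1\}/\phi(t).
$$
Then $|\chi|\le1$, and $\chi$ is orthogonal in $L^2(\phi)$ to all polynomials of degree below $j$. By the Hermite expansion, a standard normal $Z$ satisfies
$$
|E\{\chi(v^\top Z)\chi(v'^\top Z)\}|\le|v^\top v'|^j.\tag{13}
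$$

Under hypothesis $\sigma\in\{0,1\}$, draw a uniform sign $y$ and an independent fair coin.

- On heads, $Z\sim N(y\omega v,I)$.
- On tails, $Z$ is independent of $y$, with density $1+\sigma\omega\chi(v^\top z)$ relative to $N(0,I)$.

Fix a small constant $c_2$ and let $b_*=c_2\omega$. Define $\pi_0=E_0g(b_*U)\to1/2$ and $\pi_1=2E_0\{Ug(b_*U)\}/\omega\to c_2/2$. Put $S_1=g^{-1}(\pi_0+\pi_1y)$, and let $Y$ given $W$ be Bernoulli with mean $g(S_1)$. Then $\gamma_0=e_{p+1}$, and Assumption 2 holds as in Part 1.

**Part 3: Separation.** Under both hypotheses $EU=0$ and $E(Uy)=\omega/2$. So the right side of (12) is $(\pi_0,\pi_1\omega/2)^\top$, and for $\sigma=0$ the solution is $(0,b_*)$. For $\sigma=1$, the residual of (12) at $(0,b_*)$ is
$$
\frac{\omega\phi(1)}2\int_{-1}^1(1,t)^\top P_j(t)g(b_*t)\,dt=\frac{\omega\phi(1)b_*^\alpha}2\,\big(I_j(\alpha),I_j(\alpha+1)\big)^\top,\tag{14}
$$
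where, by Gradshteyn and Ryzhik (2007, 7.126),
$$
I_j(\lambda)=\int_0^1t^\lambda P_j(t)\,dt=\frac{\sqrt\pi\,2^{-\lambda-1}\Gamma(\lambda+1)}{\Gamma\{1+(\lambda-j)/2\}\,\Gamma\{(\lambda+j+3)/2\}} .
$$
The reflection formula gives $|I_j(\lambda)|\asymp|\sin\{\pi(j-\lambda)/2\}|\,j^{-\lambda-3/2}$ for fixed $\lambda$ and $j\ge\lambda+1$. Thus the first entry of (14) is of order $\omega^{\alpha+1}j^{-\alpha-3/2}$, and the second is at most of this order.

Within distance $\omega$ of $(0,b_*)$, the Jacobian of (12) is $I/4+o(1)$ uniformly. By the contraction principle, the solution under $\sigma=1$ differs from $(0,b_*)$ by $-\{4I+o(1)\}$ times the vector (14). Hence
$$
|b_0|\asymp\omega^{\alpha+1}j^{-\alpha-3/2}\asymp(d_\beta/N)^{(\alpha+1)/2}\ell^{-\alpha-3/2}.
$$

**Part 4: Indistinguishability.** Reveal all $N$ coins, signs and vectors $Z_i$. Let $\mathcal D$ consist of the coins, the signs, and the $Z_i$ from the $N_1$ heads. Its law is the same under both hypotheses.

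Given $\mathcal D$, the remaining $Z_i$ are standard normal under $\sigma=0$. Under $\sigma=1$ they follow a mixture over the posterior law of $v$. By (13),
$$
E_0(d\mathbb Q_1/d\mathbb Q_0)^2\le E\exp\{N\omega^2(v^\top v')^j\},\tag{15}
$$
where $v,v'$ are two independent draws from that posterior.

Given $N_1$, the posterior depends on $\mathcal D$ through a $N(\sqrt{N_1}\,\omega v,I)$ statistic, so the blocks are independent. In each block, one of $L$ normal means equals $\lambda$ and the rest vanish, with $\lambda^2=N_1\omega^2/k\le(\log L)/16$.

Two posterior draws agree in a block with the same probability that one draw equals the truth. Let $\mathcal L_i$ be the likelihood ratio of location $i$ against pure noise. By Cauchy–Schwarz, any randomized guess $\hat\imath$ is correct with probability
$$
L^{-1}\sum_{i\le L}E_{\rm noise}(\mathcal L_i1\{\hat\imath=i\})\le(e^{\lambda^2}/L)^{1/2}\le L^{-1/4}.
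$$
So, given $N_1$, the overlap $R=kv^\top v'$ is binomial with success probability at most $L^{-1/4}$.

If $R\le kL^{-1/8}$, the exponent in (15) is at most $k(\log L)L^{-j/8}/16\le1/16$, because $L^{j/8}\ge p$. If $i>kL^{-1/8}$, then $\mathbb P(R=i)\le(ekL^{-1/4}/i)^i\le(eL^{-1/8})^i$, and on this event the exponent is at most $i(\log L)/16$. For $L_0$ large, (15) is therefore at most
$$
e^{1/16}+\sum_{i\ge1}(eL^{-1/16})^i\le3 .\qquad∎
$$

The kink of $g_2'$ is not essential. Mollifying $g_2$ at scale $N^{-10}$ gives a $C^\infty$ link with the same bounds on $g'$ and $g''$. This changes (14) by only $O(\omega N^{-10})$, so b) also holds for these links.

### A.4 Proof of Corollary 1

We have $d\le C(s_\gamma\wedge s_\beta)\log p$, and $\underline d(s)\gtrsim(s\wedge p^{1/2-\epsilon'})\log p$ for each fixed $\epsilon'>0$. For a), take $\epsilon'=\epsilon$. For b), take $\epsilon'$ so small that $p^{1/2-\epsilon'}\ge\sqrt n$.

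If $s_\beta\le p^{1-\epsilon}$, then $\ell=O(1)$ and $d_\beta\asymp s_\beta\log p$. In general $\ell\le\log(ep)$, and $(2\alpha+3)/(\alpha+1)\le7/3$. The claims now follow from Theorems 1 and 3. ∎

## B Auxiliary Results

**Lemma B1.** *Let $b_0\in\mathbb R^P$ be $s$-sparse and $\varepsilon=R-g(b_0^\top Z)$. Suppose $\|Z\|_{\psi_2},\|\varepsilon\|_{\psi_2}\le C$, $E\{g'(b_0^\top Z)ZZ^\top\}\succeq I/M$ and $\omega=\|E(Z\varepsilon)\|=o(1)$. Let $d_s=s\log(eP/s)\to\infty$ with $d_s=o(n')$. With probability tending to one, the $s$-sparse fit from $n'$ observations is within $C(\omega+\sqrt{d_s/n'})$ of $b_0$.*

*Proof.* Since $0\le g'\le M$ and $g'$ is $M$-Lipschitz,
$$
G(a+y)-G(a)-g(a)y\ge\tfrac12y^2\{g'(a)-M(1\wedge|y|)\}.
$$
Let $v$ be a $2s$-sparse unit vector and $0<t\le c$. Moving from $b_0$ to $b_0+tv$ increases the average loss by at least
$$
-t\,\mathbb P_{n'}(\varepsilon v^\top Z)+\tfrac12t^2\,\mathbb P_{n'}\big[(v^\top Z)^2\{g'(b_0^\top Z)-M(1\wedge c|v^\top Z|)\}\big],
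$$
where $\mathbb P_{n'}$ is the sample mean. For small $c$, the second sample mean has expectation at least $1/(2M)$.

Both integrands have sub-exponential norm at most $C$, and their increments in $v$ have sub-exponential norm at most $C\|v-v'\|$. Apply Bernstein's inequality along $2^{-j}$-nets of log-cardinality $Cjd_s$. With probability $1-Ce^{-d_s}$, both sample means are uniformly within
$$
C\sum_{j\ge1}2^{-j}\big(\sqrt{jd_s/n'}+jd_s/n'\big)\le C\sqrt{d_s/n'}
$$
of their expectations. The increase is thus positive for all $v$ at $t=C'(\omega+\sqrt{d_s/n'})$. By convexity it is positive for all larger $t$. ∎

**Lemma B2.** *For every scalar random variable $\xi$, every $j\ge1$ and every tensor $T$ of order $j$,*
$$
\|E(\xi X^{\otimes j})\|_F^2\le j!\,(C\sqrt p)^jE\xi^2,\qquad E\langle T,X^{\otimes j}\rangle^2\le j!\,(C\sqrt p)^j\|T\|_F^2 .
$$

*Proof.* With an independent copy $(\xi',X')$, the first quantity equals $E\{\xi\xi'(X^\top X')^j\}$. This is at most $E\xi^2\,\{E(X^\top X')^{2j}\}^{1/2}$. Sub-Gaussianity and Minkowski's inequality give
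$$
E(X^\top X')^{2j}\le(Cj)^jE\|X\|^{2j}\le(Cj)^j(Cjp)^j .
$$
Now use $j^j\le e^jj!$. The second bound is the dual of the first. ∎

**Lemma B3.** *Let $p\log p=o(N)$, $H\succeq\kappa I$ and $\|E\psi\psi^\top\|\le C$, and put $\zeta=H^{-1}E\psi$. For large $N$, every polynomial $f$ of degree at most $K$ satisfies*
$$
E\{\mathcal E_\psi f-f(\zeta)\}^2\le C\,\mathcal V_\zeta(f).
$$

*Proof.* Use the variable $y=b-\zeta$. Give polynomials the inner product in which distinct monomials are orthogonal and $\|y_1^{k_1}\cdots y_p^{k_p}\|_*^2=k_1!\cdots k_p!$. Multiplication by $y_j$ is then adjoint to $\partial_j$. If $\phi$ is homogeneous of degree $k$, then
$$
\sum_j\|\partial_j\phi\|_*^2=k\|\phi\|_*^2,\qquad\|\phi\|_*^2=\frac{\|\nabla^k\phi\|_F^2}{k!},\qquad|\phi(y)|\le\frac{\|\phi\|_*\|y\|^k}{\sqrt{k!}}.\tag{16}
$$
Write $\partial_X=X^\top\nabla$ and $\mathcal N_X=(X^\top y)\partial_X$. By adjointness, every polynomial $\phi$ satisfies
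$$
\langle\phi,\mathcal N_X\phi\rangle_*=\|\partial_X\phi\|_*^2,\qquad\|\mathcal N_X\phi\|_*^2=\|X\|^2\|\partial_X\phi\|_*^2+\|\partial_X^2\phi\|_*^2.\tag{17}
$$

*Step 1.* We claim that, for $\phi$ homogeneous of degree $k\le K$ with $\|\phi\|_*=1$,
$$
E\|\mathcal N_X\phi\|_*^2\le CDk.\tag{18}
$$
Since $\|E(\|X\|^2XX^\top)\|\le Cp$, the first term in (17) has mean at most $Cpk$.

Let $\mathcal A=\{\|X\|^2\le Cp\}$, with $C$ so large that $\mathbb P(\mathcal A^c)\le e^{-p}$. As $\|\partial_X^2\phi\|_*^2\le k^2\|X\|^4$, the event $\mathcal A^c$ contributes at most $Ck^2$ to the mean of the second term. The remaining contribution is
$$
\Xi=E(1_{\mathcal A}\|\partial_X^2\phi\|_*^2)=\sum_j\big\langle\partial_j\phi,\ E(X_j1_{\mathcal A}\,\mathcal N_X\partial_X\phi)\big\rangle_* .
$$
Apply Cauchy–Schwarz, and then the bound $\|E(\xi X)\|^2\le CE\xi^2$ to each coefficient in an orthonormal basis of polynomials. With (17), this gives
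$$
\Xi^2\le Ck\,E(1_{\mathcal A}\|\mathcal N_X\partial_X\phi\|_*^2)\le Ck\,(p\,\Xi+E\|\partial_X^3\phi\|_*^2).
$$
Lemma B2 with $j=3$, again applied to each coefficient, gives $E\|\partial_X^3\phi\|_*^2\le Cp^{3/2}k^3$. Hence $\Xi\le C(kp+k^2p^{3/4})$, which proves (18).

*Step 2.* Constants pass through (5) unchanged, so we may assume $f(\zeta)=0$. The vector $\xi=\psi-g'(a)XX^\top\zeta$ has mean zero and $\|E\xi\xi^\top\|\le C$. In terms of homogeneous parts, (5) reads
$$
f_i^{[k]}=\{1-\eta_ig'(a_i)\mathcal N_{X_i}\}f_{i-1}^{[k]}+\eta_i\,\xi_i^\top\nabla f_{i-1}^{[k+1]} .
$$
Conditionally on the earlier observations, (16)–(18) and $H\succeq\kappa I$ give
$$
E\|f_i^{[k]}\|_*^2\le(1-2\kappa\eta_ik+C\eta_i^2Dk)\|f_{i-1}^{[k]}\|_*^2+C\eta_i^2(k+1)\|f_{i-1}^{[k+1]}\|_*^2 .
$$
Multiply by $t_i^k$ and sum over $k\ge0$. For $c_0$ small, the coefficient of $\|f_{i-1}^{[k]}\|_*^2$ is
$$
t_i^k\{1-2\kappa\eta_ik+C\eta_i^2k(D+1/t_i)\}\le t_i^k(1-\kappa\eta_ik)\le t_{i-1}^k .
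$$
Thus $\sum_kt_i^k\|f_i^{[k]}\|_*^2$ is a supermartingale, and its initial value is $\mathcal V_\zeta(f)$.

*Step 3.* Doubling $t_i$ from a value $t$ takes at most $C(D+1/t)$ steps. So $t_i$ reaches $1$ within $C(D\log N+N/A_0)$ steps. We have $p\log N=o(N)$ and $Kp^{3/4}\le2N^{11/12}\log N$, so this number is at most $N'$ for $A_0$ large.

Finally, $b=0$ corresponds to $y=-\zeta$. By (16) and Cauchy–Schwarz,
$$
(\mathcal E_\psi f)^2\le e^{\|\zeta\|^2}\sum_k\|f_{N'}^{[k]}\|_*^2 .
$$
Since $\|\zeta\|\le C$ and $t_{N'}\ge1$, Step 2 completes the proof. ∎

**Lemma B4.** *Under the conditions of Theorem 1, suppose $\|\tilde u\|\le C$. With conditional probability tending to one,*
$$
\sup_{b\in\mathcal T}|\hat f(b)-F(b)|\le C(\delta^{\alpha+1}+N^{-1/2}).
$$

*Proof.* *Step 1: a polynomial approximation to $r$.* For a large constant $A_h$, let $h=\max(A_hp^{1/4}N^{-1/2},\delta^{3/2})$. Then $h\le C\delta$ and $h^\alpha\le C(\delta^{\alpha+1}+N^{-1/2})$. Also
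$$
(\delta/h)^2\le\min(\delta^2N/\sqrt p,\ \delta^{-1})\le(N/\sqrt p)^{1/3}=o(K).\tag{19}
$$

Take a Schwartz kernel whose Fourier transform equals one near zero and is supported in $[-1,1]$. Let $g_h$ be the convolution of $g$ with this kernel at bandwidth $h$. The vanishing moments of the kernel, and Bernstein's inequality for band-limited functions applied to $g_h''$, give
$$
\|g_h-g\|_\infty\le Ch^\alpha,\qquad\|g_h'-g'\|_\infty\le Ch^{\alpha-1},\qquad\|g_h^{(k)}\|_\infty\le Ch^{2-k}\quad(k\ge2).
$$
Define
$$
\pi(a,t)=\sum_{k=0}^K\frac{g_h^{(k)}(a)}{k!}t^k-\sum_{k=0}^m\frac{g^{(k)}(a)}{k!}t^k=r(a,t)+(g_h-g)(a+t)-R(a,t),
$$
where $R$ is the Taylor remainder of $g_h$ after degree $K$.

For $0\le k\le K$ and $j=K+1-k$, we have $|\partial_t^kR|\le Ch^{2-k}(|t|/h)^j/j!$. Put $t=b^\top X$ with $\|b\|\le\delta$. By sub-Gaussianity and (19),
$$
\big\|(|t|/h)^j/j!\big\|_{L^4}\le\Big(\frac{C\delta}{h\sqrt j}\Big)^j\le e^{-j+C'(\delta/h)^2}\le e^{k-K/2}.
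$$
Since $K\ge N^{1/6}$ and $h\ge N^{-1/2}$, it follows that
$$
\|\pi-r\|_{L^4}\le Ch^\alpha,\qquad\|\partial_t\pi\|_{L^4}\le C\delta^{\alpha-1},\qquad\|\partial_t^k\pi\|_{L^4}\le C^kh^{2-k}\quad(2\le k\le K).\tag{20}
$$
The constant in the last bound does not depend on $A_h$.

*Step 2: averaging over the design.* Put $f^*(b)=E\{\tilde u^\top X\,\pi(a,b^\top X)\}$. By (20), $|f^*-F|\le Ch^\alpha$ on the ball of radius $\delta$. In particular $|f^*(0)|\le1$. We have
$$
\nabla^kf^*(b)=E\{\tilde u^\top X\,\partial_t^k\pi(a,b^\top X)\,X^{\otimes k}\},
$$
so (20) gives the first two bounds in (6). Lemma B2 and (20) give, for unit $v$,
$$
\|\nabla^kf^*\|_F^2\le k!(C_1\sqrt p)^kh^{4-2k}\quad(k\ge2),\qquad\|\nabla^k(v^\top\nabla f^*)\|_F^2\le k!(C_1\sqrt p)^kh^{2-2k}\quad(k\ge1).
$$
Choose $A_h$ so that $\varrho=C_1\tau\sqrt p/h^2\le1/2$. Then
$$
\mathcal V_b(f^*)\le C\tau+h^4\sum_{k\ge2}\varrho^k\le C(\tau+\tau^2p),\qquad \mathcal V_b(v^\top\nabla f^*)\le h^2\sum_{k\ge1}\varrho^k\le C\tau\sqrt p,
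$$
$$
\sum_j\mathcal V_b(\partial_jf^*)=\sum_{k\ge1}\frac{\tau^k}{k!}\|\nabla^{k+1}f^*\|_F^2\le C_1\sqrt p\,h^2\sum_{k\ge1}(k+1)\varrho^k\le C\tau p .
$$
Hence $f^*\in\mathcal F$ for $A_2$ large.

*Step 3: the fit.* For variables of variance $\sigma^2$, the median of $B$ block means from one fold has error at most $C\sigma\sqrt{B/N}$, with probability at least $1-e^{-B/8}$ (Lugosi and Mendelson, 2019). At level $j$ the increments have $\sigma\le C2^{-j}\delta^\alpha$. The numbers of blocks are admissible because $Jd_\beta=o(N)$.

For $A_3$ large, a union bound over all the nets gives, with probability at least $1-Ce^{-d_\beta}$,
$$
\max_{\mathcal T_J}|\hat F-F|\le C\sum_{j\le J}2^{-j}\delta^\alpha\sqrt{jd_\beta/N}\le C\delta^{\alpha+1}.
$$
Comparing $\hat f$ with $f^*$ gives $\max_{\mathcal T_J}|\hat f-F|\le C(\delta^{\alpha+1}+h^\alpha)$. Both $\hat f$ and $F$ are $C\delta^{\alpha-1}$-Lipschitz on the ball of radius $\delta$. The mesh of $\mathcal T_J$ is $2^{-J}\delta\le\delta^2$, so the bound extends to all of $\mathcal T$. ∎
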